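\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.61cm,right=2.61cm,top=2.72cm,bottom=2.72cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\cnabla}{\mathring{\nabla}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
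\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title[Travelling waves by iteration]{Travelling waves for Maxwell's equations in nonsymmetric media: a short proof by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The profiles of travelling electromagnetic waves in a nonlinear medium solve a strongly indefinite system
$$Lu-V(x)u=f(x,u),\qquad u:\R^2\to\R^6.$$
Mederski and Reichel proved, without cylindrical symmetry, that it has a ground state and, for odd $f$ and constant $V$, infinitely many geometrically distinct solutions. We give a short, self-contained proof of their theorem. It rests on one continuous map which lowers the energy, and on the boundary of the basin of attraction of zero for this map. No profile decomposition, minimax principle, deformation lemma or pseudoindex is needed. The proof also covers periodic permittivities and removes a global lower bound on the nonlinearity.
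\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper concerns electric fields
\begin{equation}\label{eq:wave}
E(x,x_3,t)=U(x)\cos(kx_3+\omega t)+\wt U(x)\sin(kx_3+\omega t),\qquad x\in\R^2,\ x_3,t\in\R,
\end{equation}
which travel along the $x_3$-axis with wave number $k\neq0$ and frequency $\omega>0$. The medium carries no charges or currents and has permeability $1$. Its displacement field is $D=\epsilon(x)E+\chi(x,\langle|E|^2\rangle)E$, where $\langle|E|^2\rangle$ is the time average of the intensity. Maxwell's equations then lead to
\begin{equation}\label{eq:maxwell}
\nabla\times\nabla\times E+\partial_{tt}D=0 .
\end{equation}

In cylindrically symmetric media such waves were studied by Stuart and Zhou \cite{Stuart,StuartZhou} and more recently by Mederski and Schino \cite{MS2}. Media without this symmetry were first treated by Mederski and Reichel \cite{MR}, who built on work on the curl-curl problem for standing waves \cite{BM1,BM2,Med,MSS}. Our aim is to prove their results by much simpler means.

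We identify $u=(U,\wt U)\in\R^6$ with $U+i\wt U\in\C^3$, keep the real Euclidean product $\langle\cdot,\cdot\rangle$, and put
$$\cnabla:=(\partial_1,\partial_2,-ik),\qquad L:=\cnabla\times\cnabla\times .$$
In real coordinates these are the operators of \cite{MR}. For the field \eqref{eq:wave}, equation \eqref{eq:maxwell} becomes
\begin{equation}\label{eq}
Lu-V(x)u=f(x,u)\qquad\text{in }\R^2
\end{equation}
with $V=\omega^2\epsilon$ and $f(x,u)=\omega^2\chi(x,\frac12|u|^2)u$. We allow any $f=\partial_uF$ satisfying the conditions below. Weak solutions are obtained as critical points of
$$J(u):=\frac12\int_{\R^2}|\cnabla\times u|^2\,dx-\frac12\int_{\R^2}V(x)|u|^2\,dx-\int_{\R^2}F(x,u)\,dx$$
on the space $X$ of \cite{MR}, which is recalled in Section \ref{sec:setting}. The main obstacle is that $L$ annihilates all fields $\cnabla\alpha$. This makes $J$ strongly indefinite, and $J'$ is not weakly continuous.

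The following conditions are imposed for a.e.\ $x\in\R^2$ and all $u,z\in\R^6$.
\begin{itemize}
\item[(V)] $V\in L^\infty(\R^2)$ and $\esssup V<k^2$. There is a $\Z^2$-periodic function $V_0\le V$ with $\essinf V_0>0$ and $V-V_0\in L^s(\R^2)$ for some $s\in[1,\infty)$.
\item[(F1)] $F:\R^2\times\R^6\to[0,\infty)$ is differentiable in $u$, and $f=\partial_uF$ is continuous in $u$, and measurable and $\Z^2$-periodic in $x$.
\item[(F2)] $f(x,u)=o(|u|)$ as $u\to0$, uniformly in $x$.
\item[(F3)] $|f(x,u)|\le c_1(1+|u|^{p-1})$ for some $p>2$ and $c_1>0$.
\item[(F4)] $\liminf_{|u|\to\infty}F(x,u)/|u|^p\ge c_2>0$, uniformly in $x$.
\item[(F5)] $\langle f(x,u),u\rangle\ge2F(x,u)$, and $\langle f(x,u),z\rangle=\langle f(x,z),u\rangle>0$ implies
$$F(x,u)-F(x,z)\le\frac{\langle f(x,u),u\rangle^2-\langle f(x,u),z\rangle^2}{2\langle f(x,u),u\rangle}.$$
\end{itemize}
Conditions (F1)--(F5) are those of \cite{MR}, stated in the form in which they are used there. (The arXiv version prints $o(1)$ in (F2) and leaves the uniformity in (F4) tacit; its proofs rely on the estimates \eqref{eq:upper} and \eqref{eq:lower} below.) They hold for the Kerr nonlinearity $F=\frac14\Gamma(x)|u|^4$ if $\Gamma$ is periodic, bounded, and bounded below by a positive constant.

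\begin{Th}\label{th:main}
Assume (V) and (F1)--(F5). Then \eqref{eq} has a solution $u_0=v+w$ with $v\in H^1(\R^2)^6\setminus\{0\}$, $w\in L^2(\R^2)^6\cap L^p(\R^2)^6$ and $Lw=0$, which is a ground state: $J(u_0)=\inf_\cN J>0$, where
$$\cN:=\big\{u\in X\setminus\{0\}:\ J'(u)(u)=0,\ J'(u)(\cnabla\alpha)=0\text{ for all }\alpha\in\cC_0^\infty(\R^2,\C)\big\}.$$
If moreover $V=V_0$ and $f$ is odd in $u$, then there are infinitely many solutions, no two of which are $\Z^2$-translates of each other.
\end{Th}

This contains \cite[Theorem 1.1]{MR}. There $V_0$ is a constant, and either $V=V_0$, or $V>V_0$ a.e.\ and $F(x,u)\ge c_2|u|^p$ for all $u$. With a few more lines we can replace (F5) by convexity and the Ambrosetti--Rabinowitz condition
\begin{itemize}
\item[(F6)] $\langle f(x,u),u\rangle\ge\gamma F(x,u)$ for some $\gamma>2$.
\end{itemize}

\begin{Th}\label{th:main2}
Assume (V) with $V=V_0$, (F1)--(F4) and (F6), and let $F$ be convex in $u$. Then \eqref{eq} has a solution $u_0=v+w$ of the form described above, with
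$$J(u_0)=c_0:=\inf\{J(u):\ u\in X\setminus\{0\},\ J'(u)=0\}>0 .$$
If $f$ is odd in $u$, then there are infinitely many solutions, no two of which are $\Z^2$-translates of each other.
\end{Th}

This contains \cite[Theorem 1.2]{MR}, where $V$ is constant and $F\ge c_2|u|^p$.

The proof in \cite{MR} has three long parts: the critical point theory of \cite{BM2,MSS}, which involves Cerami sequences, deformations and a pseudoindex; an indirect proof of boundedness; and a profile decomposition. We replace them as follows.

After maximizing $J$ along the kernel of $L$, as in \cite{BM2}, one is left with a quadratic functional minus a convex one. For such a functional the gradient step $T$ of unit size lowers the energy. Let $\cS$ be the boundary of the set of points whose iterates tend to $0$. Every minimizing sequence on $\cS$ is automatically a Palais--Smale sequence, and this leads to the ground state. If there were only finitely many solutions up to translation, then $\cS$ would be covered by finitely many open sets without antipodal pairs, against the Borsuk--Ulam theorem. Boundedness comes from a direct inequality (Lemma \ref{lem:bounded}), and one test function takes the place of the profile decomposition (Lemma \ref{lem:limit}). Beyond textbook functional analysis we use only Mikhlin's multiplier theorem, Lions' vanishing lemma and the Borsuk--Ulam theorem.

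Several ingredients are known from other settings. The map $T$ is the iteration of d.c.\ programming \cite{DCA}. Boundaries of basins of attraction were used for gradient flows by Liu and Sun \cite{LiuSun}, and for parabolic flows, together with the genus, by Wei and Weth \cite{WeiWeth}. Condition (T4) below is the discreteness of Palais--Smale sequences of Szulkin and Weth \cite{SW}; see also \cite{BD}. The closest relative of Theorem \ref{th:mult} is a theorem of Mandel \cite[Section 2]{Mandel}, whose proof uses a pseudo-gradient flow and a pseudoindex. The test function in Lemma \ref{lem:limit} is that of the div-curl lemma of Murat and Tartar \cite{Murat}. For curl-curl problems, the div-curl lemma appears in the dual method of \cite{Mandel}, local compactness of the constraint is obtained by concentration-compactness in \cite{MSz} (see also \cite{MS1}), and such a test function is combined with monotonicity in \cite[Section 3]{AMS}.

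Section \ref{sec:setting} fixes the setting. Section \ref{sec:abstract} contains the two abstract results, which are applied to $J$ in Section \ref{sec:appl}. Compactness is treated in Section \ref{sec:comp}, and the theorems are proved in Section \ref{sec:proof}.

\section{Variational setting}\label{sec:setting}

Except in Section \ref{sec:abstract}, we assume the hypotheses of Theorem \ref{th:main} or those of Theorem \ref{th:main2}. Integrals are taken over $\R^2$, $|\cdot|_q$ is the $L^q$-norm, and $C$ stands for positive constants. We suppress the variable $x$ in $F$ and $f$. Let
$$\cV:=\{v\in H^1(\R^2)^6:\ \cnabla\cdot v=0\},\qquad \|v\|^2=(v,v):=|\nabla v|_2^2+k^2|v|_2^2 .$$
This is an infinite-dimensional Hilbert space, embedded in $L^2\cap L^p$. With $\theta:=k^{-2}\esssup V<1$ we have $\int V|v|^2\le\theta\|v\|^2$.

Let $\cW$ be the closure of $\cnabla\cC_0^\infty(\R^2,\C)$ in $L^2\cap L^p$. Since $|\cnabla\alpha|^2=|\nabla\alpha|^2+k^2|\alpha|^2$, the operator $\cnabla$ is an isomorphism of $H^1\cap W^{1,p}(\R^2,\C)$ onto $\cW$. Also $\cnabla\times w=0$, hence $Lw=0$, for $w\in\cW$.

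The symbol of $\cnabla$ is $i\zeta$, where $\zeta=(\xi_1,\xi_2,-k)$. Let $P$ be the Fourier multiplier with symbol $\mathrm{Id}-\zeta\zeta^T/|\zeta|^2$. It is the identity on $\cV$ and vanishes on $\cW$, so we can form the reflexive Banach space
$$X:=\cV\oplus\cW .$$
The derivatives of order $j\le2$ of the symbol are bounded by $C|\xi|^{-j}$. By Mikhlin's theorem \cite[Chapter IV, \S3]{Stein} such a multiplier is bounded on $L^p(\R^2)$. Thus
\begin{equation}\label{eq:P}
|v|_p\le C|v+w|_p\qquad\text{for }v\in\cV,\ w\in\cW .
\end{equation}
Every $\vp\in\cC_0^\infty(\R^2)^6$ lies in $X$, because $\vp=P\vp+\cnabla\alpha$ with the Schwartz function $\alpha$ given by $\hat\alpha=-i\zeta\cdot\hat\vp/|\zeta|^2$. Hence critical points of $J$ on $X$ are weak solutions of \eqref{eq}. By Plancherel's theorem,
$$J(u)=\tfrac12\|Pu\|^2-I(u),\qquad I(u):=\int G(u),\qquad G(u):=\tfrac12V|u|^2+F(u).$$
We write $J_0$ for the functional with $V_0$ in place of $V$.

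By (F5) or (F6), $\wt F(u):=\frac12\langle f(u),u\rangle-F(u)\ge0$. In particular $F(0)=0$, so $F$ is periodic in $x$. By (F2) and (F3), for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:upper}
|f(u)|\le\eps|u|+C_\eps|u|^{p-1},\qquad F(u)\le\eps|u|^2+C_\eps|u|^p .
\end{equation}
Consequently $I$ and $J$ are of class $\cC^1$. By (V) and (F4),
\begin{equation}\label{eq:lower}
|u|^2+|u|^p\le C\,G(u).
\end{equation}

Put $\tau:=\infty$ under the hypotheses of Theorem \ref{th:main}, and $\tau:=\frac12-\frac1\gamma$ under those of Theorem \ref{th:main2}. The first case of the next lemma is known \cite{BM1,Med,MR}; we include its proof.

\begin{Lem}\label{lem:Nehari}
$F$ is convex in $u$. For $u\in X$, $w\in\cW$ and $0\le t<\tau$,
\begin{equation}\label{eq:Nehari}
J(tu+w)+\frac12\int V|w|^2\le J(u)+J'(u)\Big(\frac{t^2-1}2u+tw\Big).
\end{equation}
The same holds for $J_0$, with $V_0$ in place of $V$.
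\end{Lem}

\begin{proof}
The quadratic terms on the two sides of \eqref{eq:Nehari} are equal. So it suffices to show, for $u,w\in\R^6$ and $0\le t<\tau$, that
$$h(t):=\Big\langle f(u),\frac{t^2-1}2u+tw\Big\rangle+F(u)-F(tu+w)\le0 .$$
With $z:=tu+w$, $a:=\langle f(u),u\rangle\ge0$ and $b:=\langle f(u),z\rangle$ we have
$$h(t)=tb-\frac{1+t^2}2a+F(u)-F(z).$$

Assume (F5). The case $u=0$ is trivial. Otherwise $h(0)\le0$, and $h(t)\to-\infty$ as $t\to\infty$ by (F4). So we need only consider $t>0$ with $h'(t)=0$, that is, $b=\langle f(z),u\rangle$. If $b\le0$, then $h(t)\le F(u)-a/2\le0$. If $b>0$, then $f(u)\ne0$, so $u$ does not minimize $F$ and $a\ge2F(u)>0$. Now (F5) gives $h(t)\le-(ta-b)^2/(2a)\le0$. The inequality $h(1)\le0$ says that $F$ is convex.

If instead $F$ is convex and (F6) holds, then $b\le a+F(z)$ and $F(u)\le a/\gamma$. Hence $h(t)\le(t-\tau)a+(t-1)F(z)\le0$.
\end{proof}

\section{Abstract approach by iteration}\label{sec:abstract}

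Let $\cH$ be a real Hilbert space of infinite dimension, and let $\Phi:\cH\to\R$ and $T:\cH\to\cH$ be continuous, with $\Phi(0)=0$. We assume:
\begin{itemize}
\item[(T1)] $\Phi(Tv)\le\Phi(v)-\frac12\|v-Tv\|^2$ for all $v\in\cH$.
\item[(T2)] There are $\rho>0$ and $q\in(0,1)$ such that $\|Tv\|\le q\|v\|$ for $\|v\|<\rho$.
\item[(T3)] The set $\{v\in Y:\Phi(v)\ge0\}$ is bounded for each finite-dimensional subspace $Y$.
\end{itemize}
We call $(v_n)$ a \emph{PS sequence} if $v_n-Tv_n\to0$ and $(\Phi(v_n))$ is nonnegative and bounded. Define
$$\cK:=\{v:Tv=v\},\qquad\cA:=\{v:T^nv\to0\},\qquad\cS:=\partial\cA,\qquad d:=\inf_\cS\Phi .$$

\begin{Th}\label{th:S}
Assume (T1)--(T3). Then $T(\cS)\subset\cS$, every ray $\{tv:t>0\}$ with $v\ne0$ meets $\cS$, and $\Phi(v)\ge0$, $\|v\|\ge\rho$ for $v\in\cS$. Every sequence $(v_n)\subset\cS$ with $\Phi(v_n)\to d$ is a PS sequence.
\end{Th}

\begin{proof}
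By (T2), $\cA=\bigcup_{n\ge0}T^{-n}(B)$, where $B$ is the open ball of radius $\rho$ about $0$. So $\cA$ is open and contains $B$. Since $v\in\cA$ if and only if $Tv\in\cA$, the continuous map $T$ sends $\cS=\overline\cA\setminus\cA$ into itself. By (T1), $\Phi(v)\ge\lim\Phi(T^nv)=0$ on $\cA$, and so $\Phi\ge0$ on $\overline\cA$. By (T3) every ray leaves $\cA$, and therefore crosses $\cS$. Finally, $\frac12\|v-Tv\|^2\le\Phi(v)-d$ for $v\in\cS$, by (T1) and because $Tv\in\cS$.
\end{proof}

For multiplicity we need one more condition.
\begin{itemize}
\item[(T4)] There is $\kappa>0$ such that no two PS sequences satisfy $\|v_n-v_n'\|\to r\in(0,\kappa)$.
\end{itemize}

\begin{Th}\label{th:mult}
Assume (T1)--(T4), and let $\Phi$ be even and $T$ odd. Then $\Phi$ takes infinitely many values on $\cK$.
\end{Th}

\begin{proof}
\emph{Step 1. For $\beta\ge0$ and $r\in(0,\kappa)$ there is $\eps\in(0,1)$ such that, for all $N\ge0$,}
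\begin{equation}\label{eq:trap}
v\in\cS,\quad\Phi(v)\le\beta,\quad\Phi(v)-\Phi(T^Nv)<\eps\quad\Longrightarrow\quad\|v-T^Nv\|<r .
\end{equation}
Otherwise there are $v_n\in\cS$ and $N_n\ge1$ with $\Phi(v_n)\le\beta$, $\Phi(v_n)-\Phi(T^{N_n}v_n)\to0$ and $\|v_n-T^{N_n}v_n\|\ge r$. By (T1) we may take $N_n$ to be the least index with the last property. Put $v_n':=T^{N_n-1}v_n$. By (T1) again, $(v_n)$ and $(v_n')$ are PS sequences. But
$$r>\|v_n-v_n'\|\ge r-\|v_n'-Tv_n'\|\to r,$$
which contradicts (T4).

\emph{Step 2. For $v\in\cS$ the iterates $T^nv$ converge to a point of $\cK\cap\cS$.}
The sequence $\Phi(T^nv)$ is nonincreasing and nonnegative, so it converges. By Step 1, in which $r$ is arbitrarily small, $(T^nv)$ is a Cauchy sequence. Its limit is a fixed point in the closed set $\cS$.

\emph{Step 3.} Suppose that $\Phi$ takes only the values $e_1,\dots,e_\ell$ on $\cK\cap\cS$. This set is symmetric and does not contain $0$. Choose one point from each pair $\pm z$ in it, and let $Z_j$ be the set of chosen points at the level $e_j$. Take $\eps$ from Step 1 for $\beta:=1+\max_je_j$ and $r:=\kappa/3$, and define
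\begin{align*}
Q_j&:=\{v\in\cS:\ \dist(v,Z_j)<r,\ |\Phi(v)-e_j|<\eps/2\},\\
O_j&:=\{v\in\cS:\ T^nv\in Q_j\text{ for some }n\ge0\}.
\end{align*}
The sets $\pm O_j$ are open in $\cS$, and they cover $\cS$ by Step 2.

No $O_j$ contains a pair $\pm v$. Indeed, suppose that $T^nv\in Q_j$ and $-T^{n'}v\in Q_j$, where by symmetry $n\le n'$. Then \eqref{eq:trap}, applied to $T^nv$, gives $\|T^nv-T^{n'}v\|<r$. So there are $z,z'\in Z_j$ with $\|z+z'\|<3r=\kappa$. As $z\ne-z'$, the constant sequences $z$ and $-z'$ violate (T4).

It follows that the continuous map $g:\cS\to\R^\ell$ with components $g_j(v):=\dist(v,\cS\setminus O_j)$ satisfies $g(v)\ne g(-v)$ for all $v\in\cS$. Let $Y$ be a subspace of dimension $\ell+1$. By (T3), $\cA\cap Y$ is a bounded, open and symmetric neighbourhood of $0$ in $Y$, and its boundary in $Y$ lies in $\cS$. The Borsuk--Ulam theorem \cite[\S4]{Deimling} states that a continuous map from such a boundary to $\R^\ell$ takes the same value at some pair $\pm v$. This is a contradiction.
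\end{proof}

\section{Application to the functional $J$}\label{sec:appl}

For $v\in\cV$, the functional $I$ is continuous, strictly convex and, by \eqref{eq:lower}, coercive on $v+\cW$. Let $m(v)$ be its unique minimizer there. It is the only point of $v+\cW$ that belongs to
$$\cM:=\{u\in X:\ I'(u)|_\cW=0\}.$$
Note that $m(0)=0$. On $\cH:=\cV$ we define $\Phi$ and $T$ by
$$\Phi(v):=J(m(v)),\qquad(Tv,z):=I'(m(v))(z)\quad\text{for all }z\in\cV .$$
Then
\begin{equation}\label{eq:grad}
J'(m(v))(\vp)=(v-Tv,P\vp)\qquad\text{for }\vp\in X,
\end{equation}
so $m$ maps $\cK$ bijectively onto the set of critical points of $J$. For $u=m(v)$, \eqref{eq:lower} and \eqref{eq:upper} give
\begin{equation}\label{eq:m}
|u|_2^2+|u|_p^p\le CI(u)\le CI(v)\le C(\|v\|^2+\|v\|^p).
\end{equation}
If $\Phi(v)\ge0$, then $I(u)\le\frac12\|v\|^2$. Hence, by \eqref{eq:P} and \eqref{eq:m},
\begin{equation}\label{eq:Lp}
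|v|_p^p\le C\|v\|^2\qquad\text{whenever }\Phi(v)\ge0 .
\end{equation}

\begin{Lem}\label{lem:T}
The maps $\Phi$ and $T$ are continuous and satisfy (T1)--(T3). Moreover, for $v,v',z\in\cV$ and $u=m(v)$, $u'=m(v')$,
\begin{equation}\label{eq:key}
2(Tv-Tv',z)\le(Tv-Tv',v-v')+\theta\|z\|^2+2\int\langle f(u)-f(u'),z\rangle .
\end{equation}
\end{Lem}

\begin{proof}
Since $F$ is convex and $u\in\cM$,
\begin{equation}\label{eq:convex}
I(u')\ge I(u)+(Tv,v'-v)+\frac12\int V|u'-u|^2 .
\end{equation}
For $v'=Tv$ this gives (T1). Condition (T3) follows from \eqref{eq:Lp}, because $p>2$.

Let $v_n\to v$ and $u_n:=m(v_n)$. Then $I(u_n)\le I(v_n+u-v)\to I(u)$. So \eqref{eq:convex} shows that $I(u_n)\to I(u)$ and $u_n\to u$ in $L^2$. By \eqref{eq:lower}, the functions $C(G(u_n)+G(u))-|u_n-u|^p$ are nonnegative for large $C$. Fatou's lemma, applied to them along a.e.\ convergent subsequences, gives $u_n\to u$ in $L^p$. Thus $m$ is continuous, and so are $\Phi$ and $T$.

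Adding \eqref{eq:convex} to the same inequality with $v$ and $v'$ interchanged, we obtain
$$\int V|u-u'|^2\le(Tv-Tv',v-v').$$
Together with $2\langle u-u',z\rangle\le|u-u'|^2+|z|^2$ and the definition of $T$, this yields \eqref{eq:key}.

Finally let $\|v\|\le1$, and take $v'=0$ and $z=Tv$ in \eqref{eq:key}. By \eqref{eq:upper} and \eqref{eq:m},
$$(2-\theta)\|Tv\|\le\|v\|+C\big(\eps|u|_2+C_\eps|u|_p^{p-1}\big)\le\big(1+C\eps+CC_\eps\|v\|^{1-2/p}\big)\|v\| .$$
Since $2-\theta>1$, (T2) follows by choosing first $\eps$ and then $\rho$ small.
\end{proof}

\begin{Lem}\label{lem:bounded}
There is $\delta>0$ such that
$$\delta\|v\|^2\le\Phi(v)+\|v-Tv\|\,\|v\|\qquad\text{whenever }\Phi(v)\ge0 .$$
In particular, every PS sequence is bounded.
\end{Lem}

\begin{proof}
Let $0<t<\min\{1,\tau\}$. By \eqref{eq:upper} and \eqref{eq:Lp},
$$J(tv)\ge\frac{1-\theta}4t^2\|v\|^2-Ct^p|v|_p^p\ge\Big(\frac{1-\theta}4t^2-Ct^p\Big)\|v\|^2 .$$
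Fix $t$ so small that the last bracket is a positive number $\delta$. Since $tv\in t\,m(v)+\cW$, \eqref{eq:Nehari} and \eqref{eq:grad} give $J(tv)\le\Phi(v)+\frac{t^2-1}2(v-Tv,v)$.
\end{proof}

\section{Weak limits in $\cM$}\label{sec:comp}

\begin{Lem}\label{lem:limit}
Let $(v_n)$ be a PS sequence, and let $(y_n)\subset\Z^2$ satisfy either $y_n=0$ for all $n$, or $|y_n|\to\infty$. Put $J_*:=J$ in the first case and $J_*:=J_0$ in the second. If $u_n:=m(v_n)(\cdot+y_n)\weakto u$ in $X$, then $J_*'(u)=0$ and $J_*(u)\le\limsup\Phi(v_n)$.
\end{Lem}

\begin{proof}
By (V), after passing to a subsequence, $V_n:=V(\cdot+y_n)$ converges a.e.\ to the potential $V_*$ of $J_*$. The fields $D_n:=V_nu_n+f(u_n)$ are bounded in $L^2+L^{p'}$, where $p'=p/(p-1)$. By \eqref{eq:grad} and the periodicity of $f$,
\begin{equation}\label{eq:Dn}
(Pu_n,P\vp)-\int\langle D_n,\vp\rangle\to0\quad\text{for }\vp\in X,\qquad\int\langle D_n,w\rangle=0\quad\text{for }w\in\cW .
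\end{equation}
Write $u_n-u=z_n+\cnabla\alpha_n$, where $z_n\weakto0$ in $\cV$ and $\alpha_n\weakto0$ in $H^1\cap W^{1,p}$. Let $0\le\eta\in\cC_0^\infty(\R^2)$. By Rellich's theorem,
$$\eta(u_n-u)-\cnabla(\eta\alpha_n)=\eta z_n-\alpha_n(\partial_1\eta,\partial_2\eta,0)\to0\qquad\text{in }L^2\cap L^p .$$
Since $\cnabla(\eta\alpha_n)\in\cW$, we get $\int\eta\langle D_n,u_n-u\rangle\to0$. Also $\int\eta\langle V_nu+f(u),u_n-u\rangle\to0$, because $V_nu+f(u)$ converges in $L^2+L^{p'}$. Subtracting and using the monotonicity of $f$, we find
$$\int\eta V_n|u_n-u|^2\le\int\eta\langle D_n-V_nu-f(u),u_n-u\rangle\to0 .$$
Thus $u_n\to u$ in $L^2_{loc}$, and a.e.\ along a subsequence.

For fixed $\vp\in X$, the functions $\langle D_n,\vp\rangle$ are uniformly integrable and tight by \eqref{eq:upper} and H\"older's inequality. Vitali's theorem and \eqref{eq:Dn} therefore give $J_*'(u)(\vp)=0$. Finally,
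$$\int\wt F(u_n)=\Phi(v_n)-\tfrac12(v_n-Tv_n,v_n)=\Phi(v_n)+o(1),$$
so Fatou's lemma gives $J_*(u)=\int\wt F(u)\le\limsup\Phi(v_n)$.
\end{proof}

\begin{Prop}\label{prop:two}
Let $(v_n)$ and $(v_n')$ be PS sequences with $\|v_n-v_n'\|\to r>0$. Then one of the functionals $J_*\in\{J,J_0\}$ has critical points $u$ and $u'$ such that
$$0<\|Pu-Pu'\|\le r,\qquad J_*(u)\le\limsup\Phi(v_n).$$
If $v_n'=0$ for all $n$, then one may take $u'=0$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:bounded} and \eqref{eq:m}, the sequences $m(v_n)$ and $m(v_n')$ are bounded in $X$. Put $z_n:=v_n-v_n'$, so that $Tv_n-Tv_n'=z_n+o(1)$. Then \eqref{eq:key} with $z=z_n$, together with \eqref{eq:upper}, gives
$$(1-\theta)\|z_n\|^2\le C\eps+CC_\eps|z_n|_p+o(1)\qquad\text{for every }\eps>0 .$$
Hence $z_n\not\to0$ in $L^p$.

Lions' lemma \cite[Lemma 1.21]{Willem} states that a bounded sequence in $H^1(\R^2)$ with $\sup_y\int_{B(y,1)}|z_n|^2\to0$ tends to $0$ in $L^p$. By this and Rellich's theorem, along a subsequence there are $y_n\in\Z^2$ with $z_n(\cdot+y_n)\weakto z\ne0$. If $(y_n)$ has a bounded subsequence, we pass to a constant one and may then take $y_n=0$. Otherwise $|y_n|\to\infty$. Along a further subsequence, $m(v_n)(\cdot+y_n)\weakto u$ and $m(v_n')(\cdot+y_n)\weakto u'$. Then $Pu-Pu'=z$ and $\|z\|\le r$, and Lemma \ref{lem:limit} applies to both sequences.
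\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:main2}}\label{sec:proof}

We begin with two facts common to both theorems. First, a nontrivial critical point of $J$ has the form $u=m(v)$ with $v\in\cK\setminus\{0\}$. So $u=v+w$ with $w\in\cW$, as the theorems require. We have $\|v\|\ge\rho$ by (T2), and $\Phi(v)=\int\wt F(u)\ge0$. Lemma \ref{lem:bounded} then gives
\begin{equation}\label{eq:positive}
J(u)\ge\delta\rho^2>0 .
\end{equation}

Second, take a minimizing sequence $(v_n)$ for $\Phi$ on $\cS$. By Theorem \ref{th:S} and Lemma \ref{lem:bounded} it is a bounded PS sequence, and we may assume that $\|v_n\|\to r\ge\rho$. Proposition \ref{prop:two} with $v_n'=0$ provides $J_*\in\{J,J_0\}$ and $u_0\in X$ such that
\begin{equation}\label{eq:u0}
J_*'(u_0)=0,\qquad Pu_0\ne0,\qquad J_*(u_0)\le d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Ground state.} We claim that \eqref{eq:u0} holds with $J_*=J$. Suppose that it holds with $J_*=J_0$. Choose $t>0$ with $tPu_0\in\cS$, and write $m(tPu_0)=tu_0+w$ with $w\in\cW$. By \eqref{eq:Nehari} for $J_0$, we have $J_0(tu_0+w)\le d-\frac12\int V_0|w|^2$. Hence
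$$d\le J(tu_0+w)\le d-\frac12\int V_0|w|^2-\frac12\int(V-V_0)|tu_0+w|^2 .$$
This forces $w=0$, and then $(V-V_0)u_0=0$. So $J'(u_0)=J_0'(u_0)=0$ and $J(u_0)=J_0(u_0)\le d$, which proves the claim. In particular $u_0\in\cN$.

Now let $u\in\cN$. By density, $J'(u)$ vanishes on $\cW$, so $u=m(v)$ with $v\ne0$. Choose $t>0$ with $tv\in\cS$. Since $m(tv)\in tu+\cW$, \eqref{eq:Nehari} gives $d\le\Phi(tv)\le J(u)$. Therefore $J(u_0)=d=\inf_\cN J$, and this number is positive by \eqref{eq:positive}.

\emph{Multiplicity.} Let $V=V_0$ and let $f$ be odd. Then $J=J_0$, the maps $m$ and $T$ are odd and commute with $\Z^2$-translations, and $\Phi$ is even and translation invariant. Suppose that $J$ has only finitely many orbits of critical points. Then $\cK$ consists of finitely many orbits, so $\Phi(\cK)$ is finite.

For $z,z'\in\cK$ we have $\|z(\cdot+y)-z'\|^2\to\|z\|^2+\|z'\|^2$ as $|y|\to\infty$, and the limit is at least $\rho^2$ unless $z=z'=0$. Letting $z$ and $z'$ run through a finite set of representatives of the orbits, we see that
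$$\kappa:=\inf\{\|z-z'\|:\ z,z'\in\cK,\ z\ne z'\}>0 .$$
By Proposition \ref{prop:two}, (T4) holds with this $\kappa$. This contradicts Theorem \ref{th:mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Here $J=J_0$, so $0<c_0<\infty$ by \eqref{eq:positive} and \eqref{eq:u0}. Take $v_n\in\cK\setminus\{0\}$ with $\Phi(v_n)\to c_0$. This is a bounded PS sequence with $\|v_n\|\ge\rho$. Along a subsequence, Proposition \ref{prop:two} with $v_n'=0$ yields a nontrivial critical point with energy at most $c_0$, hence equal to $c_0$. The multiplicity argument above did not use (F5), and it applies unchanged.
\end{proof}

\end{document}
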